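\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath, amsthm}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\vskip 8pt\noindent\textbf{#1}\ }

\begin{document}

\title{\Large A Short Proof of Approximate Revenue Monotonicity\\ in Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much revenue can a seller lose when all buyers come to value the items more? Yao (2017) proved that for fractionally subadditive (XOS) valuations over independent items, a deterministic dominant-strategy mechanism for the stronger market earns at least $1/1448$ of the optimal Bayesian revenue of the weaker one. For subadditive valuations with $\alpha$-supporting prices his factor is $O(\alpha)$. The proof builds on the Cai--Zhao approximation theorem and extends part of its analysis. We give a short proof from first principles, with factor $27\alpha+9$, which is $36$ for XOS valuations. It consists of an upper bound on one buyer's payment in terms of arbitrary item costs, two menus that recover this bound, and a separating hyperplane. No earlier result on auctions and no concentration theorem is used.
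\end{abstract}

\section{Introduction}

Suppose that every buyer in an auction becomes willing to pay more for every bundle. Must the optimal revenue go up? With one item it cannot go down, but Hart and Reny \cite{HR} found that it can with two items and a single buyer. The question then becomes whether the loss is bounded by a constant factor. For one buyer and independent items this was answered by Babaioff et al.\ \cite{BILW} for additive valuations, and by Rubinstein and Weinberg \cite{RW} for subadditive ones.

Yao \cite{Yao} settled the case of many XOS buyers. His theorem compares deterministic dominant-strategy mechanisms for the dominating distribution with all Bayesian mechanisms for the dominated one. It therefore contains the constant gap between these two classes that was established by Cai and Zhao \cite{CZ}, and their theorem is his starting point. He combines it with monotonicity theorems for single-parameter and unit-demand auctions, and with an extension of their entry-fee analysis to digital goods. Underneath lie the duality framework of \cite{CDW}, a double core--tail decomposition, the reduction to single-parameter copies, and the Talagrand--Schechtman inequality.

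Cai, Chen and Wu \cite{CCW} later obtained a constant factor for all subadditive valuations, again through the duality framework and a double core--tail decomposition. Their auctions are analyzed at a Bayes--Nash equilibrium, so they compare Bayesian revenue with Bayesian revenue. That result does not give Yao's dominant-strategy statement, and the present one does not give theirs.

\vskip 6pt
\noindent\textbf{Contributions of this work:}
1) We prove Yao's theorem in full, for arbitrary type distributions, and lower the XOS factor from $1448$ to $36$. For two equal distributions this also improves the factor $268$ of \cite{CZ}, although our item prices are personalized.
2) The proof is self-contained and treats one buyer at a time. A pointwise inequality replaces the duality flows, and a first-passage argument replaces the concentration theorem. One threshold per buyer, a median, both splits the items and sets the entry fee.
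3) Monotonicity needs no separate argument. The upper bound holds for \emph{every} vector of item costs, so all prices can be chosen for the dominating distribution. Dominance is then used only to compare tail probabilities, in Eq.~\ref{eq:dom}.

\vskip 6pt
\noindent\textbf{Sources of the ideas:}
Treating buyers separately under bounds on sale probabilities is the ex ante approach of Alaei \cite{Alaei} and Chawla and Miller \cite{CM}. Chawla, Rezvan, Teng and Tzamos \cite{CRTT} turned such bounds into production costs, and Chawla et al.\ \cite{OCRS} mixed pricings over a random available set to meet them. These two papers concern buy-many benchmarks and are the closest to our Section 4. The split into low and high items comes from \cite{LY,BILW,RW}, and the special role of the favorite item from \cite{CDW}. Eq.~\ref{eq:one} is a form of the price-discounting trick used in \cite{RW}. The first-passage argument is the classical one of Hoffmann-J{\o}rgensen \cite{HJ}. The two kinds of menu, and the use of supporting prices when items are missing, follow \cite{CZ,FGL}.

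\section{Main Results}

We use the model of \cite{Yao}. There are $n$ buyers and $m$ items. Buyer $i$ has a type $t_i=(t_{i1},\dots,t_{im})$ and value $v_i(t_i,S)\in[0,\infty)$ for a bundle $S\subseteq[m]$. Under each of the distributions $\mathcal F=F_1\times\cdots\times F_n$ and $\mathcal G=G_1\times\cdots\times G_n$, all $nm$ coordinates $t_{ij}$ are independent. Valuations and mechanisms are measurable, and payments are nonnegative. For a vector $w$, write $w(S)=\sum_{j\in S}w_j$.

Each $v_i(t_i,\cdot)$ is \emph{monotone} and \emph{subadditive}, and has \emph{no externalities}: $v_i(t_i,S)$ depends only on $(t_{ij})_{j\in S}$. We say that $v$ has \emph{$\alpha$-supporting prices}, where $\alpha\ge1$, if for all $i,t_i,S$ there are numbers $(w_j)_{j\in S}$ with
\[
w(S)\ge v_i(t_i,S)/\alpha,\qquad w(B)\le v_i(t_i,B)\quad\text{for all }B\subseteq S.
\]
In particular $v_i(t_i,\emptyset)=0$. XOS valuations have $\alpha=1$. We write $\mathcal G\succeq_v\mathcal F$ if for each $i$ there is a coupling of $t_i\sim F_i$ and $t_i'\sim G_i$ with $v_i(t_i',S)\ge v_i(t_i,S)$ for all $S$.

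Let $REV_{DIC}$ be the supremum of the revenue over deterministic, dominant-strategy incentive compatible, ex post individually rational (DIC-IR) mechanisms. Let $REV_{BIC}$ be the supremum over randomized, Bayesian incentive compatible, interim individually rational (BIC-BIR) mechanisms.

\head{Theorem 1} [Subadditive Combinatorial Auction] Let $v$ be monotone and subadditive, with no externalities and with $\alpha$-supporting prices. If $\mathcal G\succeq_v\mathcal F$, then
\[
REV_{DIC}(v,\mathcal G)\ge\frac1\lambda\,REV_{BIC}(v,\mathcal F),\qquad\text{where }\lambda=27\alpha+9.
\]

\head{Corollary} For XOS valuations, $REV_{DIC}(v,\mathcal G)\ge\frac1{36}REV_{BIC}(v,\mathcal F)$.

\vskip 8pt
Theorem 3 of \cite{Yao} is the same inequality with the factor
$32\alpha+6\big(12+\frac8{1-b}+\alpha(\frac{16}{b(1-b)}+\frac{96}{1-b})\big)$, for any $0<b<1$. This exceeds $27\alpha+9$, so Theorem 1 implies it. Section 3 deals with one buyer, and Section 4 puts the buyers together.

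\section{Single-Buyer Auctions}

\subsection{Background}

Fix a BIC-BIR mechanism for $\mathcal F$ and one buyer, whose index we drop. If she reports $t$, she receives a random bundle $\sigma(t)$ and pays $p(t)$ in expectation, the randomness coming from the mechanism and the other buyers. For all types $t,t'$ her utility satisfies
\begin{equation}\label{eq:bic}
U(t):=\E\,v(t,\sigma(t))-p(t)\ \ge\ \max\{0,\ \E\,v(t,\sigma(t'))-p(t')\}.
\end{equation}
Put $x_j(t)=\Pr\{j\in\sigma(t)\}$, \ $q_j=\E_F\,x_j(t)$ and $\bar p=\E_F\,p(t)$.

\head{Definition} \emph{Menus.} A menu is a function $\pi:2^{[m]}\to[0,\infty]$ with $\pi(\emptyset)=0$. Given a set $I$ of available items, the buyer takes a bundle $B\subseteq I$ maximizing $v(t,B)-\pi(B)$, with ties broken in a fixed order, and pays $\pi(B)$.

\vskip 8pt
Fix a random set $I$, independent of the buyer's type, such that
\begin{equation}\label{eq:avail}
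\Pr\{j\notin I\}\le 1/9\quad\text{for every item }j.
\end{equation}
The items may be missing in a correlated way. When $t\sim G$ and $I$ is available, let $rev(\pi)$ be the expected payment under $\pi$, and let $y_j(\pi)$ be the probability that item $j$ is sold. For \emph{costs} $c\in[0,\infty)^m$, the best profit is
\[
P(c)=\sup_\pi\ \big(rev(\pi)-c\cdot y(\pi)\big).
\]

\head{Definition} \emph{Net values.} Given costs $c$, let
\[
u(t,S)=\max_{B\subseteq S}\big(v(t,B)-c(B)\big),\qquad X_j=u(t,\{j\})=(v(t,\{j\})-c_j)^+ .
\]
Let $\tau\ge0$ be a median of $u(t,[m])$ under $G$, so that $\Pr_G\{u(t,[m])>\tau\}\le\frac12\le\Pr_G\{u(t,[m])\ge\tau\}$. Let
\[
r_j=\sup_{s\ge\tau}\ s\Pr\nolimits_G\{X_j>s\},\qquad R=\sum_j r_j .
\]

The function $u$ is nonnegative and monotone, has no externalities, and satisfies $v(t,S)\le u(t,S)+c(S)$. It is subadditive, since any $B\subseteq S\cup S'$ splits into $B\cap S$ and $B\setminus S$. The $X_j$ are independent under both $F$ and $G$. Raising $v$ raises $u$, so dominance gives
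\begin{equation}\label{eq:dom}
\Pr\nolimits_F\{u(t,[m])>\tau\}\le\tfrac12,\qquad s\Pr\nolimits_F\{X_j>s\}\le r_j\quad\text{for all }s\ge\tau .
\end{equation}

We shall prove two lemmas, each valid for all costs $c$. The first bounds the payment under $F$, and the second recovers the bound under $G$.

\head{Lemma 1} [Upper Bound] \quad $\bar p\le 2\,c\cdot q+6\tau+4R$.

\head{Lemma 2} [Two Menus] \quad $6\tau\le27\alpha\,P(c/\alpha)$ \ and \ $4R\le9\,P(c/\alpha)$.

\vskip 8pt
Applying both lemmas to the costs $\alpha c$, we get
\begin{equation}\label{eq:key}
\bar p\le2\alpha\,c\cdot q+\lambda P(c)\qquad\text{for all }c\in[0,\infty)^m .
\end{equation}

\subsection{Proof of Lemma 1}

Here $t\sim F$, and we may assume $R<\infty$. Call item $j$ \emph{high} if $X_j>\tau$, and let $L=L(t)$ be the set of the other items. We bound $p(t)$ pointwise and then take expectations.

\head{The pointwise bound.} For $s\ge0$ define
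\[
\psi_j(s)=\max\Big\{0,\ \sup_{t'}\big((s+c_j)\,x_j(t')-p(t')\big)\Big\}.
\]
This is the utility that the mechanism offers to a buyer who wants only item $j$ and values it at $s+c_j$. It is finite and convex, with slopes in $[0,1]$. Its right derivative is thus the distribution function of a random price $A_j\in[0,\infty]$, and $\psi_j(s)=\psi_j(0)+\E(s-A_j)^+$. Since $\psi_j(0)\ge0$ and $(2s-a)^+-2(s-a)^+\le a\,\one\{a<2s\}$ for $a\ge0$, we have
\begin{equation}\label{eq:D}
\psi_j(2s)-2\psi_j(s)\le D_j(s):=\E\big[A_j\one\{A_j<2s\}\big].
\end{equation}

Suppose that $t$ has a high item, and let $j$ be one with the largest $X_j$. Then $v(t,\{j\})=X_j+c_j$. Put $z=\E\,v(t,\sigma(t)\setminus\{j\})$. Monotonicity and Eq.~\ref{eq:bic} give the first inequality below, and subadditivity gives the second:
\[
\psi_j(X_j)\le U(t)\le(X_j+c_j)\,x_j(t)+z-p(t).
\]
Also $(2X_j+c_j)\,x_j(t)-p(t)\le\psi_j(2X_j)$ by definition. Adding this to twice the last display yields
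\begin{equation}\label{eq:one}
p(t)\le\psi_j(2X_j)-2\psi_j(X_j)+c_jx_j(t)+2z .
\end{equation}
Every other high item $k$ has $\tau<X_k\le X_j$. Hence
\[
z-\sum_{k\ne j}c_kx_k(t)\ \le\ u(t,[m]\setminus\{j\})\ \le\ u(t,L)+N,\qquad
N:=\sum_k\sum_{\ell\ne k}X_k\one\{\tau<X_k\le X_\ell\}.
\]
Together with Eqs.~\ref{eq:D} and \ref{eq:one}, this shows that
\begin{equation}\label{eq:point}
p(t)\le2\,c\cdot x(t)+\sum_jD_j(X_j)\one\{X_j>\tau\}+2N+2u(t,L).
\end{equation}
If no item is high, then $L=[m]$, and Eq.~\ref{eq:point} holds because $U(t)\ge0$ gives $p(t)\le c\cdot x(t)+u(t,L)$. It remains to bound the expectations of the last three terms.

\head{The favorite item.} For each finite value $a$ of $A_j$, Eq.~\ref{eq:dom} gives $a\Pr\{X_j>\max(a/2,\tau)\}\le2r_j$. Averaging over $a$, we find $\E[D_j(X_j)\one\{X_j>\tau\}]\le2r_j$. These terms contribute at most $2R$.

\head{The other high items.} For $s>\tau$, a limit from the left in Eq.~\ref{eq:dom} gives $s\Pr\{X_\ell\ge s\}\le r_\ell$. Conditioning on $X_k=s$, we obtain $\E N\le R\sum_k\Pr\{X_k>\tau\}$. This sum is less than $1$, because
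\[
\tfrac12\le\Pr\{u(t,[m])\le\tau\}\le\prod_k\big(1-\Pr\{X_k>\tau\}\big)\le\exp\Big(-\sum_k\Pr\{X_k>\tau\}\Big).
\]
So $\E N\le R$.

\head{The low items.} Let $f(S)=u(t,S\cap L(t))$. It is monotone and subadditive, depends only on $(t_j)_{j\in S}$, and is at most $\tau$ on singletons. In particular $\mu=\E f([m])$ is finite. Let $E_k$ be the event that $k$ is the first index with $f([k])>\tau$. These events are disjoint, and their total probability is at most $\frac12$ by Eq.~\ref{eq:dom}. On $E_k$ we have $f([k])\le f([k-1])+f(\{k\})\le2\tau$. Therefore
\[
f([m])\le\tau+\sum_k\one_{E_k}\cdot\big(\tau+f(\{k+1,\dots,m\})\big).
\]
The event $E_k$ depends only on $t_1,\dots,t_k$, so it is independent of $f(\{k+1,\dots,m\})$, whose mean is at most $\mu$. Thus $\mu\le\tau+\frac12(\tau+\mu)$, that is, $\E\,u(t,L)=\mu\le3\tau$.

\vskip 8pt
Taking expectations in Eq.~\ref{eq:point} now gives $\bar p\le2\,c\cdot q+2R+2R+6\tau$. \qed

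\subsection{Proof of Lemma 2}

Here $t\sim G$, and profit is measured against the costs $c/\alpha$.

\head{An entry fee.} If $\tau=0$ the first claim is trivial, since a menu that offers nothing has profit $0$. Otherwise let $\delta=2\tau/(3\alpha)$, and charge $\delta+c(B)/\alpha$ for each nonempty bundle $B$. Every purchase brings profit $\delta$.

With probability at least $\frac12$, the type $t$ has a bundle $S$ with $v(t,S)-c(S)\ge\tau$. Fix such $t$ and $S$. Take supporting prices $w$ for $S$, and put $g_j=(w_j-c_j/\alpha)^+$ for $j\in S$. Then $g(S)\ge\tau/\alpha$. By Eq.~\ref{eq:avail} and Markov's inequality, $g(S\setminus I)<g(S)/3$ with probability at least $\frac23$. In that event the available bundle $B=\{j\in S\cap I:g_j>0\}$ satisfies
\[
v(t,B)-c(B)/\alpha\ \ge\ g(S\cap I)\ >\ \tfrac23\,g(S)\ \ge\ \delta,
\]
so the buyer makes a purchase. Hence $P(c/\alpha)\ge\frac12\cdot\frac23\cdot\delta=2\tau/(9\alpha)$, which is the first claim.

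\head{Single items.} Choose any numbers $s_j\ge\tau$. Offer only singletons, item $j$ at price $c_j+s_j$. Selling $j$ brings profit at least $s_j$. Suppose that $j\in I$, that $X_j>s_j$, and that $X_k\le\tau$ for all $k\ne j$. Then $\{j\}$ is the only option with positive utility, and the buyer takes it. The three conditions are independent. The first has probability at least $\frac89$, and the third at least $\frac12$ because $X_k\le u(t,[m])$. Hence
\[
P(c/\alpha)\ge\tfrac49\sum_js_j\Pr\nolimits_G\{X_j>s_j\}.
\]
The supremum over the $s_j$ gives the second claim. \qed

\section{Subadditive Combinatorial Auctions}

We first convert Eq.~\ref{eq:key}, which holds for all costs, into a random menu that sells each item rarely. The buyer and the set $I$ are as in Section 3.1.

\head{Lemma 3} [Limited Sales] Let $\beta_j>0$ and $\beta_j\ge2q_j/27$ for all $j$, and let $\rho<\bar p/\lambda$. There is a finitely supported distribution over menus $\pi$ with $\E\,rev(\pi)>\rho$ and $\E\,y_j(\pi)<\beta_j$ for all $j$.

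\vskip 8pt
\noindent\emph{Proof of Lemma 3.} Suppose not. Then the convex hull of the points $(rev(\pi),y(\pi))\in\mathbb R^{m+1}$ misses the open convex set $O=\{(a,y):a>\rho,\ y_j<\beta_j\text{ for all }j\}$. By the separating hyperplane theorem, there is $(\gamma,c)\ne0$ such that
\[
\gamma\,rev(\pi)-c\cdot y(\pi)\le\inf_{(a,y)\in O}(\gamma a-c\cdot y)\qquad\text{for every menu }\pi .
\]
The infimum is finite, so $\gamma\ge0$ and $c\ge0$, and it equals $\gamma\rho-c\cdot\beta$. If $\gamma=0$, the menu that offers nothing gives $c\cdot\beta\le0$ and hence $c=0$, which is impossible. So we may scale to $\gamma=1$, and then $P(c)+c\cdot\beta\le\rho$. Since $2\alpha q_j\le27\alpha\beta_j\le\lambda\beta_j$, Eq.~\ref{eq:key} gives $\bar p\le\lambda(c\cdot\beta+P(c))\le\lambda\rho$, a contradiction. \qed

\vskip 8pt
\noindent\emph{Proof of Theorem 1.} Take any BIC-BIR mechanism for $\mathcal F$. Let $\bar p_i$ be the expected payment of buyer $i$, and $q_{ij}$ the probability that she receives item $j$. Then $\sum_iq_{ij}\le1$. Choose any $\rho_i<\bar p_i/\lambda$, and put
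\[
\beta_{ij}=\frac{2q_{ij}+1/n}{27},\qquad\text{so that}\qquad\sum_i\beta_{ij}\le\frac19 .
\]

Draw the types from $\mathcal G$ and visit the buyers in the order $1,\dots,n$. Each chooses among the unsold items from her own independently drawn menu. We construct the menu distributions inductively, so that buyer $i$ takes item $j$ with probability at most $\beta_{ij}$ and pays more than $\rho_i$ in expectation.

Suppose this has been done for the buyers before $i$. The set $I_i$ of items they leave is determined by their types and menus, so it is independent of buyer $i$'s type and of her menu draw. Moreover $\Pr\{j\notin I_i\}\le\sum_{k<i}\beta_{kj}\le\frac19$. Thus Eq.~\ref{eq:avail} holds, and Lemma 3 with $I=I_i$ supplies the distribution for buyer $i$.

The expected revenue exceeds $\sum_i\rho_i$, so some fixed choice of the $n$ menus also earns more than $\sum_i\rho_i$. With the menus fixed, the mechanism is deterministic. It is DIC-IR, because each buyer receives her best option from a list that her report cannot affect and that includes taking nothing for free. Letting each $\rho_i$ increase to $\bar p_i/\lambda$ gives $REV_{DIC}(v,\mathcal G)\ge\sum_i\bar p_i/\lambda$. The BIC-BIR mechanism was arbitrary, so Theorem 1 follows. \qed

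\end{document}
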